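\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\thesubsection}{\thesection(\roman{subsection})}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\sT}{\mathsf T}
\newcommand{\sC}{\mathsf C}
\newcommand{\bv}{\mathbf v}
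\newcommand{\bw}{\mathbf w}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Qd}{Q_{\mathrm{dom}}}
\newcommand{\pH}{{}^p\mathcal H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\IC}{IC}

\begin{document}

\title[Cohomology of Hilbert schemes and current algebras]
{Cohomology of Hilbert schemes of points on simple surface
singularities and homology of current algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakajima expressed the Euler number of $\Hilb^n(\CC^2/\Gamma)$, for a
finite subgroup $\Gamma\subset\mathrm{SL}(2)$, as a quantum dimension.
We lift his formula to rational cohomology: the weight graded pieces
are dual to homology groups of the current algebra $\g[t]$ with
explicit coefficients. We deduce that tautological Chern classes
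generate the cohomology freely in degrees less than
$\frac{2h}{h+1}n-\frac{rh}6$, where $r$ and $h$ are the rank and the
Coxeter number of $\g$, and that this bound is sharp for infinitely
many $n$. We also find the composition factors of the perverse
cohomology of the constant sheaf. In particular, the Hilbert scheme is
rationally smooth exactly when $n\le3$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Gamma$ be a nontrivial finite subgroup of $\mathrm{SL}(2)$, and
let $X_n$ be $\Hilb^n(\CC^2/\Gamma)$ with its reduced structure. Our
purpose is to describe the rational cohomology of $X_n$ and its weight
filtration.

Let $\g$ be the simple Lie algebra attached to $\Gamma$, with rank $r$
and Coxeter number $h$, and let $L$ be the basic representation of
$\g_\aff=\g[z^{\pm1}]\oplus\QQ K\oplus\QQ d$. Gyenge, N\'emethi and
Szendr\H{o}i \cite{GNS} conjectured that $\sum\chi(X_n)e^{-n\delta}$
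is the value of
\[
 Z=e^{-\Lambda_0}\ch L\cdot\prod_{j\ge1}(1-e^{-j\delta})^{-1}
 \qquad\text{at}\quad
 e^{-\alpha_i}=\exp\Bigl(\frac{2\pi\sqrt{-1}}{h+1}\Bigr)\quad(i\ne0).
\]
They proved this in types $A$ and $D$, after earlier work on type $A$
in \cite{DS,To}. Nakajima \cite[Th.~1]{N3} proved it for all $\Gamma$.
Bertsch, Gyenge and Szendr\H{o}i \cite{BGS} extended the substitution
formula to further quiver varieties with nongeneric stability
parameters. All these results concern Euler numbers.

To pass to cohomology we replace $Z$ by a module and the substitution
by a derived functor. A vector of $L$ of weight
$\Lambda_0+\beta-\nu\delta$ is said to have \emph{weight} $\beta$ and
\emph{energy} $\nu$. Put
\[
 R=\QQ[\tau_1,\tau_2,\dots],\qquad
 \tau(z)=\sum_{j\ge1}\tau_jz^j,\qquad \cF=L\otimes R,
\]
and let $x\otimes t^a\in\g[t]$ act on $\cF$ as $x\otimes\tau(z)^a$. We
give $\tau_j$ energy $j$. The part $\cF_n$ of total energy $n$ is a
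finite dimensional $\g[t]$-module, graded by the polynomial degree in
the $\tau_j$. The restricted dual $L^\vee$ is a $\g[t]$-module through
$t=z$, graded in degrees $\ge0$. For a $\g[t]$-module $N$ which is a
sum of finite dimensional $\g$-modules, set
\[
 \sT_i(N)=H_i(\g[t],\g;L^\vee\otimes N).
\]
This relative Lie algebra homology is graded if $N$ is.

\begin{Theorem}\label{thm:1}
The mixed Hodge structure on $H^*(X_n,\QQ)$ is of Hodge--Tate type,
and for all $p$ and $i$
\[
 \gr^W_{2p}H^{2p+i}(X_n,\QQ)\cong\bigl(\sT_i(\cF_n)_{n-p}\bigr)^*.
\]
\end{Theorem}

The right hand side is computed by the finite complex \eqref{eq:C}
below, whose Euler characteristic is Nakajima's formula
(Remark~\ref{rem:euler}). The homology itself can be evaluated in a
large range. Let $\cV$ be the tautological bundle of rank $n$ on
$X_n$.

\begin{Theorem}\label{thm:2}
The homomorphism $\QQ[c_1,c_2,\dots]\to H^*(X_n,\QQ)$,
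$c_j\mapsto c_j(\cV)$, is bijective in all cohomological degrees
\[
 k<\frac{2h}{h+1}\,n-\frac{rh}6 .
\]
For each $\Gamma$ there are infinitely many $n$ for which the right
hand side is an integer $k$ and $H^k(X_n,\QQ)$ is not pure. The
homomorphism is then not surjective in degree $k$.
\end{Theorem}

For $\Hilb^n(\CC^2)$ the corresponding range is $k\le n$
\cite{ES1,ES2}, so the singularity makes the stable range longer.
Above this range, Theorem~\ref{thm:1} reduces the Betti numbers to
ranks of explicit matrices, but we do not have a closed formula for
these ranks.

The local counterpart does have a closed form. Let $Q$ be the root
lattice of $\g$, normalized by $|\alpha|^2=2$ for roots, let $\Qd$ be
its set of dominant elements, and let $\theta$ be the highest root.
The variety $X_n$ has strata $X_n^\mu$ of dimension $2n-|\mu|^2$,
indexed by the $\mu\in\Qd$ with $|\mu|^2\le2n$ \cite[\S1(ii)]{N3}. Let
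$\cW$ be the set of elements $w$ of the affine Weyl group which are
shortest in $W_\fin w$. Let $\rho$ be the Weyl vector of $\g$, put
$\hat\rho=\rho+h\Lambda_0$, and write
\[
 w(\Lambda_0+\hat\rho)-\hat\rho=\Lambda_0+\lambda_w-d_w\delta
 \qquad(w\in\cW).
\]

\begin{Theorem}\label{thm:3}
The composition factors of the perverse sheaf $\pH^k(\QQ_{X_n})$ are
the $\IC(X_n^{\lambda_w})$, each with multiplicity one, for the
$w\in\cW$ with $|\lambda_w|^2\le2n$ and $2n-2d_w+\ell(w)=k$. The locus
where $X_n$ is not rationally smooth is the closure of
$X_n^{2\theta}$. It is empty if and only if $n\le3$.
\end{Theorem}

Rational smoothness was known for $n=2$, and was known to fail for
$n=4$ in type $A_1$ \cite[\S3]{N3}.

The geometric starting point is that of \cite{N3}: the
$\Gamma$-equivariant Hilbert schemes map to $X_n$, and the homology of
each fiber is a standard module. Nakajima shows that these modules
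have quantum dimension $1$. A theorem of Kato and Loktev \cite{KL}
gives more, namely that $\sT_*$ of such a module is one dimensional.
So the Bernstein--Gelfand--Gelfand (BGG) resolution of $L^\vee$
produces a complex of pure sheaves which resolves the constant sheaf
stalk by stalk. The difficulty is that $\g[t]$ acts only in the
derived category, so there are obstructions to forming a total
complex. We remove them by pulling back from a very large quiver
variety of finite type, whose strata we show to have pure cohomology
in low degrees. The outcome is a weight complex in the sense of
\cite{Bo}. The module $\cF$ is identified by means of a theorem of
Kodera \cite{Ko}.

Theorem~\ref{thm:1} is proved in \S\ref{sec:1}. In \S\ref{sec:2} we
study $\sT_*(\cF)$ algebraically and obtain Theorem~\ref{thm:2}.
Theorem~\ref{thm:3} is the subject of \S\ref{sec:3}. Cohomology and
representations are taken over $\QQ$.

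\section{Cohomology of quiver varieties}\label{sec:1}

\subsection{Current algebras}

The vectors $\lambda_w+\rho$ $(w\in\cW)$ are the dominant elements of
$W_\fin\rho+(h+1)Q$, and
\begin{equation}\label{eq:d}
 2(h+1)d_w=|\lambda_w+\rho|^2-|\rho|^2.
\end{equation}
The only element of length one is $s_0$, with $\lambda_{s_0}=2\theta$
and $d_{s_0}=2$. By Garland--Lepowsky \cite{GL}, $L^\vee$ has a graded
resolution with terms
$B_i=\bigoplus_{\ell(w)=i}U(\g[t])\otimes_{U(\g)}V(\lambda_w)^*$, where
$V(\lambda_w)^*$ has degree $d_w$. A nonzero component of the
differential from $w'$ to $w$ is given by elements of $U(t\g[t])$ of
degree $d_{w'}-d_w>0$. Thus $\sT_*(N)$ is the homology of
\begin{equation}\label{eq:C}
 \sC_i(N)=(B_i\otimes N)_{\g[t]}
 =\bigoplus_{w\in\cW,\ \ell(w)=i}\Hom_\g(V(\lambda_w),N),
\end{equation}
where the degree of the summand $w$ is raised by $d_w$.

For $\mu\in\Qd$ let $D(\mu)\subset L$ be the $\g[z]$-submodule
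generated by the extremal vector of weight $\mu$ and energy
$|\mu|^2/2$. We view it as a $\g[t]$-module through $t=z$, graded by
minus the energy. It is the local Weyl module, that is, the universal
finite dimensional graded module generated by a highest weight vector
of weight $\mu$ \cite{FL}. The $D(m\theta)$ increase with $m$ and
exhaust $L$. Let $\kappa_{\mu\beta}(q)$ be the polynomial whose
coefficient of $q^b$ is the dimension of the part of $D(\mu)$ of
weight $\beta$ and energy $|\mu|^2/2-b$. Put
$(q)_\mu=\prod_{i=1}^r\prod_{j=1}^{(\mu,\alpha_i)}(1-q^j)$.

By \cite{CF} and \cite[Introduction and \S4]{KL}, $L^\vee$ is filtered
by global Weyl modules, one for each $\mu\in\Qd$, generated in degree
$|\mu|^2/2$. We use the homological and the numerical form of this
theorem, both found there:
\begin{gather}
 \sT_i(D(\mu))=0\quad(i>0),\qquad \dim\sT_0(D(\mu))=1,\label{eq:KL}\\
 \frac{q^{|\beta|^2/2}}{\prod_{j\ge1}(1-q^j)^r}
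 =\sum_{\mu\in\Qd}\frac{q^{|\mu|^2/2}\kappa_{\mu\beta}(q)}{(q)_\mu}
 \qquad(\beta\in Q).\label{eq:CF}
\end{gather}
The pairing of $L^\vee$ with $L$ shows that $\sT_0(D(\mu))$ is spanned
by the product of the two vacuum vectors, of degree $0$.

\subsection{Quiver varieties}

Consider a quiver of finite or affine $ADE$ type with $a_{ij}$ edges
between $i$ and $j$. Let $\fM(\bv,\bw)$ be the smooth quiver variety of
representations generated by the framing spaces $W_i$. It carries
tautological bundles $\cV_i$ and complexes
\[
 \cE_i\colon\quad \cV_i\longrightarrow
 W_i\oplus\bigoplus_j\cV_j^{\oplus a_{ij}}\longrightarrow\cV_i
\]
in degrees $-1,0,1$, the second map being surjective. The Hecke
correspondence $\fP_i$ is the smooth variety of pairs of
representations, one of which is a quotient of the other by a one
dimensional submodule at $i$. These submodules form a line bundle
$\mathcal L$. Let $e_{i,a}$ and $f_{i,a}$ be the classes
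$\pm c_1(\mathcal L)^a\cap[\fP_i]$, read in the two directions, so that
$f_{i,a}$ increases $\bv$. Let $h_{i,a}$ be $a!\ch_a(\cE_i)$ on the
diagonal. By a \emph{fiber} we mean a fiber of the projective map from
$\bigsqcup_\bv\fM(\bv,\bw)$ to the affine quiver variety. We quote two
results.
\begin{enumerate}
\item[(Q1)] With suitable signs, these classes satisfy the Yangian
relations at $\hbar=0$ in the $\prod\mathrm{GL}(W_i)$-equivariant
convolution algebra \cite[\S4, Theorem and Remark]{Va}. In finite type
these are the relations of $\g[t]$. In affine type they imply the
relations, listed in \cite[\S2.2]{Ko}, of the universal central
extension $\mathfrak s$ of $\g[z^{\pm1},t]$.
\item[(Q2)] The variety $\fM(\bv,\bw)$ is homotopy equivalent to its
part of the central fiber. The homology of the central fiber, and of
every fiber in finite type, is spanned by algebraic cycles
\cite[\S7]{N1}. So these spaces have no odd cohomology, and $H^{2s}$
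is of type $(s,s)$.
\end{enumerate}
The projection formula gives
\begin{equation}\label{eq:ch}
 [\,a!\ch_a(\cV_i),f_{j,b}\,]=\delta_{ij}f_{i,a+b}.
\end{equation}

\begin{Lemma}\label{lem:cyc}
Let $F$ be the central fiber, or any fiber in finite type. Its part
with the smallest $\bv$ is a point, whose class generates $H_*(F)$
under the $f_{i,a}$.
\end{Lemma}

\begin{proof}
The same statement in $K$-theory is \cite[Prop.~13.3.1]{N1}, taken at
$q=1$. By \eqref{eq:ch}, the subspace of $H_*(F)$ generated by the
$f_{i,a}$ is stable under tautological classes. The Riemann--Roch map
turns each $K$-theoretic lowering operator into a combination of the
$f_{i,a}$ with tautological coefficients. Since this map is onto by
(Q2), the subspace is all of $H_*(F)$.
\end{proof}

Now take the finite quiver and $\bw=m\theta$. Put
$\fN_\beta=\fM(m\theta-\beta,m\theta)$ for $\beta\in Q$, and let $S$ be
the affine quiver variety. We recall its structure from
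\cite[\S\S2--3]{N1}. It is the union of smooth strata $S_\mu$, for
$\mu\in\Qd$ with $\mu\le m\theta$. The stratum $S_\mu$ has codimension
$|\mu|^2$, and its closure is the union of the $S_{\mu'}$ with
$\mu'\ge\mu$. It is identified with an open subset of $\fN_\mu$, on
which $\cE_i$ is quasi-isomorphic to a vector bundle of rank
$(\mu,\alpha_i)$. Over $S_\mu$ the map $\bigsqcup\fN_\beta\to S$ is
locally trivial, and its fiber $F$ is isomorphic to the central fiber
for the framing $\mu$.

By Lemma~\ref{lem:cyc}, $H_*(F)$ is a quotient of $D(\mu)$. The two
have the same dimension by \cite[Prop.~4.4]{KN}. Hence
\begin{equation}\label{eq:fiber}
 H_*(F)\cong D(\mu),\qquad
 \text{$H_{2s}(F\cap\fN_\beta)$ having weight $\beta$ and energy
 $s+|\beta|^2/2$.}
\end{equation}
The monodromy over $S_\mu$ commutes with $\g[t]$ and fixes the
generator, so it is trivial.

\subsection{The Fock space}

Let $A$ be the coordinate ring of $\CC^2$. For the affine quiver,
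$M_{n,\beta}=\fM(n\delta-\beta,\Lambda_0)$ is the variety of
$\Gamma$-invariant ideals $J\subset A$ such that $A/J$ has class
$n\delta-\beta$. It has dimension $2n-|\beta|^2$, and is empty if this
number is negative. We have a projective morphism
\[
 \pi\colon M_n=\bigsqcup_{\beta\in Q}M_{n,\beta}\longrightarrow X_n,
 \qquad J\longmapsto J^\Gamma,
\]
with $\pi^*\cV=\cV_0$. It is onto, since $(\fa A)^\Gamma=\fa$ for every
ideal $\fa\subset A^\Gamma$.

\begin{Proposition}\label{prop:fock}
There is an isomorphism of $\mathfrak s$-modules
$\bigoplus_nH_*(M_n)\cong\cF$. It takes $H_{2s}(M_{n,\beta})$ to the
part of $\cF_n$ of weight $\beta$ and degree $n-s-|\beta|^2/2$.
\end{Proposition}

\begin{proof}
The local Weyl module of $\mathfrak s$ is generated by a vector $v$ of
weight $\Lambda_0$, subject to $e_{i,a}v=0$, $h_{i,a}v=0$ for $a>0$,
and $f_{i,0}^{1+\delta_{i0}}v=0$. Its character is $Z$
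\cite[Cor.~1.2]{Ko}. By (Q1), (Q2) and Lemma~\ref{lem:cyc}, it maps
onto $\bigoplus H_*(M_n)$. The latter also has character $Z$
\cite[\S1(i)]{N3}, so this map is bijective.

The algebra $\mathfrak s$ is the sum of $\g[z^{\pm1},t]$ and the space
of one-forms in $z,t$ modulo exact forms. Let it act on $\cF$ by
substituting $t=\tau(z)$, a one-form acting by its residue at $z=0$.
This is a variant of the vertex representations in \cite{MRY,Ko}. The
form $z^{-j}dt$ acts by $j\tau_j$, so the vacuum generates $\cF$. The
vacuum satisfies the relations above and $\cF$ has character $Z$, so
$\cF$ is the local Weyl module too. Finally, $f_{i,a}$ has degree $a$
for both gradings in the statement.
\end{proof}

\subsection{Reduction to finite type}

Fix $n$, and let $m\ge n$ be an integer to be chosen later. Let
$\fa'\subset A^\Gamma$ be the ideal of $m-n$ distinct smooth points of
$\CC^2/\Gamma$. The spaces $U_\fa=A^\Gamma/\fa\oplus A^\Gamma/\fa'$,
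for $\fa\in X_n$, form a globally generated bundle of rank $m$. It is
therefore pulled back from the universal quotient bundle on a
Grassmannian $\mathrm{Gr}$. Take $W_i=(\CC^m)^{\oplus a_{0i}}$, so that
$\bw=m\theta$, and form the bundles over $\mathrm{Gr}$ associated with
the $\mathrm{GL}(m)$-varieties $S$, $S_\mu$ and $\fN_\beta$. Write
$Y_\mu$ for the bundle with fiber $S_\mu$. Let
\[
 Y=\bigcup_{|\mu|^2\le2n}Y_\mu,
\]
an open subset of the bundle with fiber $S$. Let
$\varpi_\beta\colon\widetilde Y_\beta\to Y$ be the part over $Y$ of the
bundle with fiber $\fN_\beta$.

Put $\langle a\rangle=[2a](a)$, and consider the complexes of mixed
Hodge modules
\[
 \cP=\bigoplus_\beta\varpi_{\beta*}\QQ_{\widetilde Y_\beta}
 \langle-|\beta|^2/2\rangle,\qquad
 \cP_X=\bigoplus_\beta\pi_*\QQ_{M_{n,\beta}}\langle-|\beta|^2/2\rangle .
\]
Both are pure of weight $0$. By (Q1), $\g[t]$ acts on the constructible
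complex underlying $\cP$, with $x\otimes t^a$ giving a morphism
$\cP\to\cP\langle a\rangle$. We normalize this action to be
contragredient to the action on the homology of fibers.

\begin{Lemma}\label{lem:base}
There is a morphism $\phi\colon X_n\to Y$ with
$\phi^*\cP\cong\cP_X$. The resulting action of $\g[t]$ on
$H^*(X_n,\cP_X)$ is contragredient to the action on
$H_*(M_n)\cong\cF_n$.
\end{Lemma}

\begin{proof}
We identify $\Gamma$-equivariant $A$-modules with modules over the
preprojective algebra of the affine quiver; closed paths at $0$ then
give $A^\Gamma$ \cite{CBH}. Reading the arrows at $0$ as framing maps,
a module generated by its $0$th component $\CC^m$ gives a point of
some $\fN_\beta$. The variety $S$ is embedded in a vector space by the
operators $W_i\to W_j$ attached to paths \cite{Lu}. For our module,
these operators are given by the action of elements of $A^\Gamma$ on
$\CC^m$. So the $A^\Gamma$-module $U_\fa$ defines a point $\phi(\fa)$
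of the bundle with fiber $S$, algebraically in $\fa$.

Conversely, a point of $\fN_\beta$ over $\phi(\fa)$ satisfies the
preprojective relation at $0$, since this is a linear relation among
the path operators. It is thus an equivariant $A$-module generated by
its invariant part $U_\fa$. In other words, it is the quotient of
$A/\fa A\oplus A/\fa'A$ by a submodule without invariants. Such a
submodule is supported at the origin, because $\Gamma$ acts freely
elsewhere. So the quotient is $A/J\oplus A/\fa'A$ for a unique
$J\in M_{n,\beta}$ with $J^\Gamma=\fa$.

If $\phi(\fa)\in Y_\mu$, this shows that $M_{n,\mu}\ne\emptyset$, so
$|\mu|^2\le2n$. Hence $\phi$ maps to $Y$, and
$M_{n,\beta}\to X_n\times_Y\widetilde Y_\beta$ is a proper bijection.
Proper base change gives $\phi^*\cP\cong\cP_X$.

For $i\ne0$, the complex $\cE_i$ on $\widetilde Y_\beta$ pulls back to
the sum of $\cE_i$ on $M_{n,\beta}$ and a constant exact complex. Over
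either of its two factors, $\fP_i$ is a projective scheme determined
by $\cE_i$: it parametrizes lines in the kernel of the first map, or
one dimensional quotients of the middle cohomology. So the Hecke
correspondence for $M_n$ is the scheme theoretic base change of that
for $\bigsqcup\widetilde Y_\beta$ along either projection, with the
same relative dimension. The morphisms $e_{i,a}$ and $f_{i,a}$ are
composed of a pull-back, a product with $c_1(\mathcal L)^a$ and a Gysin
map, and all three commute with such a base change. The signs in
\cite{Va} for the two quivers can be chosen to differ only by a sign
depending on $i$, which we absorb into $e_{i,a}$ and $f_{i,a}$.
\end{proof}

\subsection{Purity of strata}

The next proof is a count of dimensions, similar to the perfection
arguments in \cite{AB}.

\begin{Proposition}\label{prop:strata}
Suppose that $D(m\theta)$ contains all vectors of $L$ of energy at most
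$\nu_0$. If $\lambda\in\Qd$ and $2k+|\lambda|^2\le2\nu_0$, then
$H^k(\fN_\lambda)\to H^k(S_\lambda)$ is surjective. In particular,
$H^k(S_\lambda)$ is pure of weight $k$, and is zero for odd $k$.
\end{Proposition}

\begin{proof}
By the Frenkel--Kac construction, a vector of $L$ of weight $\lambda$
killed by all $h_{i,a}$ with $i\ne0$ and $a>0$ is extremal. Applying
\eqref{eq:fiber} to the central fiber and dualizing, we see that the
ring $H^*(\fN_\lambda)$ is generated by the Chern classes of the
$\cE_i$. Given the ranks of the $\cE_i$ on $S_\lambda$, we conclude:
\begin{equation}\label{eq:image}
 \dim\operatorname{Im}\bigl(H^{2s}(\fN_\lambda)\to H^{2s}(S_\lambda)\bigr)
 \le\text{the coefficient of $q^s$ in }1/(q)_\lambda .
\end{equation}

We use induction on $k$, for all $\lambda$ at once. Put
$\Sigma=\fN_\lambda\setminus S_\lambda$. We must show that
$H^{k+1}_\Sigma(\fN_\lambda)\to H^{k+1}(\fN_\lambda)$ is injective. The
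source is a Borel--Moore homology group of $\Sigma$, and $\Sigma$ is
the union of fiber bundles over the $S_\mu$ with $\mu>\lambda$. By
\eqref{eq:fiber} and the Leray spectral sequences,
\begin{equation}\label{eq:bound}
 \dim H^{k+1}_\Sigma(\fN_\lambda)\le
 \sum_{\mu>\lambda}\ \sum_{a+2b+|\mu|^2-|\lambda|^2=k+1}
 \dim H^a(S_\mu)\cdot[q^b]\,\kappa_{\mu\lambda}(q).
\end{equation}
Here $|\mu|^2-|\lambda|^2$ is even and positive. So $a\le k-1$, and
$2a+|\mu|^2\le2k+|\lambda|^2$. The induction hypothesis therefore
applies to every $H^a(S_\mu)$ in the sum.

If $k$ is even, then $a$ is odd and the sum vanishes. Let $k=2s-1$. By
the induction hypothesis we may bound $\dim H^a(S_\mu)$ using
\eqref{eq:image} for $\mu$. Add \eqref{eq:bound} to \eqref{eq:image}
for $\lambda$, and apply \eqref{eq:CF}. We get
\[
 \dim H^{2s}_\Sigma(\fN_\lambda)
 +\dim\operatorname{Im}\bigl(H^{2s}(\fN_\lambda)\to H^{2s}(S_\lambda)\bigr)
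 \le[q^s]\prod_{j\ge1}(1-q^j)^{-r}.
\]
Since $s+|\lambda|^2/2\le\nu_0$, the right hand side equals
$\dim H^{2s}(\fN_\lambda)$ by \eqref{eq:fiber}. This forces the
required injectivity.
\end{proof}

For complexes of mixed Hodge modules, $\Hom(K,K')$ will denote the
space of morphisms between the underlying constructible complexes. It
carries a mixed Hodge structure, and its Hodge classes are the
morphisms which lift to the derived category of mixed Hodge modules.
If $K$ has weights $\le0$ and $K'$ has weights $\ge0$, then
$\Hom(K,K')$ has weights $\ge0$. Moreover $K$ has weights $\le0$ if
and only if each stalk $\cH^k(K)_y$ has weights $\le k$. See
\cite[\S4]{Sa}.

\begin{Lemma}\label{lem:pure}
Given $k_0$, we can choose $m$ so that $\Hom(\QQ_Y,\cP[k])$ and
$\Hom(\cP,\cP[k])$ are pure of weight $k$ for all $k\le k_0$.
\end{Lemma}

\begin{proof}
Choose $m$ as in Proposition~\ref{prop:strata}, with $\nu_0=k_0+n$.
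Since $\mathrm{Gr}$ is paved by affine cells, $H^k(Y_\mu)$ is pure of
weight $k$ for $k\le k_0$ and $|\mu|^2\le2n$.

Let $\iota$ be the inclusion of $Y_\mu$. By (Q2) and \eqref{eq:fiber},
$\iota^*\cP$ is an iterated extension of constant complexes
$\QQ\langle-\nu\rangle$ with $2\nu\le|\mu|^2$, and so is
$\iota^*\QQ_Y$. The Verdier dual of $\cP$ is $\cP\langle\dim Y\rangle$,
and $Y_\mu$ has codimension $|\mu|^2$. Hence $\iota^!\cP$ is an
iterated extension of complexes $\QQ\langle-\nu\rangle$ with
$2\nu\ge|\mu|^2$. By the long exact sequences of the stratification,
both spaces in the statement are iterated extensions of subquotients
of the groups $H^{k-2b}(Y_\mu)(-b)$ with $b\ge0$.
\end{proof}

\subsection{A resolution of the constant sheaf}

By semismallness, $\cP$ is a shift of a Hodge module. The action of
$\g$ is given by algebraic cycles, so it is an action on this Hodge
module. We may therefore define
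\[
 P^i=\bigoplus_{w\in\cW,\ \ell(w)=i}
 \Hom_\g(V(\lambda_w)^*,\cP)\langle d_w\rangle,
\]
where $\Hom_\g$ denotes the multiplicity object. Each $P^i$ is pure of
weight $0$. Only the finitely many $w$ with $|\lambda_w|^2\le2n$
contribute. The differential of $B_\bullet$ and the action of $\g[t]$
give Hodge classes $\partial^i\in\Hom(P^i,P^{i+1})$ with
$\partial^{i+1}\partial^i=0$.

A weight $\beta$ occurs in $H^k(Y,\cP)$ only if $k\ge|\beta|^2$. Hence
$1\in H^0(\widetilde Y_0)=H^0(Y,\cP)$ is $\g$-invariant, and defines
$\epsilon\colon\QQ_Y\to P^0$. For the same reason
$H^0(Y,P^1)=\Hom_\g(V(2\theta)^*,H^4(Y,\cP))$ is zero, so
$\partial^0\epsilon=0$.

For $y\in Y_\mu$, the complex $\cH^{2p}(P^\bullet)_y$ is dual to
$\sC_\bullet(D(\mu))_{-p}$, by \eqref{eq:fiber}. Its terms are pure of
weight $2p$, and the odd stalks vanish. So \eqref{eq:KL} says that
\begin{equation}\label{eq:exact}
 0\longrightarrow\QQ\xrightarrow{\ \epsilon\ }\cH^*(P^0)_y
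 \xrightarrow{\ \partial^0\ }\cH^*(P^1)_y
 \xrightarrow{\ \partial^1\ }\cdots\qquad\text{is exact.}
\end{equation}

We now choose $m$ by Lemma~\ref{lem:pure}, with
$k_0=2\max\{d_w:|\lambda_w|^2\le2n\}$. Then
\begin{equation}\label{eq:neg}
 \text{$\Hom(\QQ_Y,P^j[k])$ and $\Hom(P^i,P^j[k])$ are pure of weight
 $k$ for $k<0$.}
\end{equation}

\begin{Proposition}\label{prop:tower}
There are distinguished triangles of complexes of mixed Hodge modules
\[
 K^i\xrightarrow{\ a^i\ }P^i\xrightarrow{\ b^i\ }K^{i+1}
 \longrightarrow K^i[1]\qquad(i\ge0)
\]
with $K^0=\QQ_Y$ and $a^0=\epsilon$, such that $a^{i+1}b^i$ lifts
$\partial^i$ and each $a^i$ is injective on stalk cohomology. In
particular, $K^i=0$ for large $i$.
\end{Proposition}

\begin{proof}
Start with a cone of $\epsilon$, and suppose that the triangles up to
the index $i$ have been constructed. The $b^j$ are surjective on stalk
cohomology, so $K^0,\dots,K^{i+1}$ have weights $\le0$. Put
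$P=P^{i+1}$. Then $\Hom(K^{j+1},P)$ has weights $\ge0$ for $j\le i$. On
the other hand, \eqref{eq:neg} and the exact sequences
\[
 \Hom(K^j,P[k-1])\to\Hom(K^{j+1},P[k])\to\Hom(P^j,P[k])
\]
show, by induction on $j$, that $\Hom(K^j,P[k])$ has weights $\le k$
for all $k<0$. So the map $\Hom(K^j,P[-1])\to\Hom(K^{j+1},P)$ is zero.
We obtain exact sequences of mixed Hodge structures
\[
 0\to\Hom(K^{j+1},P)\to\Hom(P^j,P)\to\Hom(K^j,P)\qquad(0\le j\le i).
\]
If $i>0$, the sequence for $j=i-1$ and the equality
$\partial^ia^ib^{i-1}=\partial^i\partial^{i-1}=0$ give
$\partial^ia^i=0$ in $\Hom(K^i,P)$. For $i=0$ we know this already.
The sequence for $j=i$ now gives a unique $a^{i+1}\in\Hom(K^{i+1},P)$
with $a^{i+1}b^i=\partial^i$. By strictness it is a Hodge class. We
lift it and take a cone.

The stalk cohomology of $K^{i+1}$ is the cokernel of $\partial^{i-1}$,
or of $\epsilon$ if $i=0$. Thus $a^{i+1}$ is injective on it by
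\eqref{eq:exact}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}\label{subsec:proof}

Pull the triangles back by $\phi$. They yield a spectral sequence of
mixed Hodge structures
\[
 E_1^{i,k}=H^k(X_n,\phi^*P^i)\Longrightarrow H^{i+k}(X_n),
\]
whose first differential is $\partial$. By Lemma~\ref{lem:base} and
Proposition~\ref{prop:fock}, $H^{2\nu}(X_n,\cP_X)$ is dual to the part
of $\cF_n$ of degree $n-\nu$. Together with (Q2), this shows that the
odd rows vanish, and that the row $k=2p$ is of type $(p,p)$ and dual
to $\sC_\bullet(\cF_n)_{n-p}$. Different rows have different weights.
So the spectral sequence degenerates at $E_2$, and
$E_2^{i,2p}=\gr^W_{2p}H^{2p+i}(X_n)$. This proves
Theorem~\ref{thm:1}.\qed

\medskip
By the definition of $\epsilon$, the edge map
$H^{2p}(X_n)\to E_1^{0,2p}\subset H^{2p}(M_{n,0})$ is $\pi^*$.

\begin{Remark}\label{rem:euler}
Let $\lambda\in\Qd$. The Weyl character formula shows that the value
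of $\ch V(\lambda)$ at $e^{-\alpha_i}=\exp(2\pi\sqrt{-1}/(h+1))$ is
$(-1)^{\ell(w)}$ if $\lambda=\lambda_w$, and is zero if $\lambda$ is
not of this form. So the Euler characteristic of $\sC_\bullet(\cF_n)$
is the value of $\ch\cF_n$ at this point, and Theorem~\ref{thm:1}
contains \cite[Th.~1]{N3}.
\end{Remark}

\section{Homology of the Fock space}\label{sec:2}

For any $R$-module $G$, the formula
$x\otimes t^a\mapsto x\otimes\tau(z)^a$ makes $L\otimes G$ a
$\g[t]$-module. We study $\sT_*(L\otimes G)$ according to the order of
vanishing of $\tau(z)$.

\subsection{Localization}

For $k\ge1$ put $R_k=\QQ[\tau_k^{\pm1},\tau_{k+1},\dots]$, on which
$\tau_1,\dots,\tau_{k-1}$ act by zero.

\begin{Proposition}\label{prop:loc}
\textup{(1)} $\sT_i(L\otimes R_1)=0$ for $i>0$, and
$\sT_0(L\otimes R_1)$ is a free $R_1$-module on one generator of
energy $0$ and degree $0$.

\textup{(2)} $\sT_*(L\otimes R_k)=0$ for $2\le k\le h$.
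\end{Proposition}

\begin{proof}
Over $R_k$ we can write $\tau(z)=\tau_k\varphi(z)^k$ with
$\varphi\in z+z^2R_k[[z]]$. The substitution $z\mapsto\varphi(z)$ is
the exponential of a vector field in $z^2R_k[[z]]\partial_z$. The
corresponding combination of Sugawara operators is locally nilpotent
on $L\otimes R_k$, and its exponential implements the substitution. So
we may replace $\tau(z)$ by $\tau_kz^k$. We remove the factor $\tau_k$
by rescaling the graded pieces of $L^\vee$. Thus
\[
 \sT_*(L\otimes R_k)\cong\sT_*(L^{(k)})\otimes R_k,
\]
where $L^{(k)}$ is $L$ with $t$ acting as $z^k$. For $k=1$, the direct
limit of \eqref{eq:KL} over the $D(m\theta)$ gives (1).

For (2) we follow Demazure's proof of Bott's theorem \cite{De}. The
space $L^{(k)}$ is an integrable $\g_\aff$-module of level $k$, through
$z\mapsto z^k$, $K\mapsto kK$ and $d\mapsto d/k$. So
$E=L^\vee\otimes L^{(k)}$ is integrable of level $k-1$. Let
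$\fn=\fn_\fin\oplus z\g[z]$ be the positive nilpotent subalgebra of
$\g_\aff$, and let $H(\xi)$ be the weight space of $H_*(\fn,E)$ of
weight $\hat\rho-\xi$. By the Hochschild--Serre spectral sequence and
Kostant's theorem for $\fn_\fin$, the space $\sT_*(L^{(k)})$ is the
part of $H_*(\fn,E)$ of $\g$-weight zero. It is therefore the sum of
the $H(\xi)$ with
\begin{equation}\label{eq:xi}
 \xi\in\rho+(h+1-k)\Lambda_0+\QQ\delta .
\end{equation}

For a vertex $i$ of the affine diagram write
$\fn=\QQ e_i\oplus\mathfrak u_i$, where $\mathfrak u_i$ is the
nilradical of the minimal parabolic subalgebra. Then
$H_*(\mathfrak u_i,E)$ is a sum of finite dimensional modules over the
$i$th $\mathfrak{sl}_2$. For any integral $\xi$, the space $H(\xi)$ is
the sum of the kernel and the cokernel of
\[
 e_i\colon H_*(\mathfrak u_i,E)_{\hat\rho-\xi-\alpha_i}
 \longrightarrow H_*(\mathfrak u_i,E)_{\hat\rho-\xi}.
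\]
If $(\xi,\alpha_i)=0$, this map is bijective. If $(\xi,\alpha_i)>0$,
then $H(\xi)$ is the space of lowest weight vectors of weight
$\hat\rho-\xi$, while $H(s_i\xi)$ is the space of highest weight
vectors of weight $s_i(\hat\rho-\xi)$. These are isomorphic. It follows
that $H(\xi)=0$ whenever $\xi$ is orthogonal to a real root. For
$2\le k\le h$ there is a root $\alpha$ of $\g$ of height $h+1-k$, and
every $\xi$ in \eqref{eq:xi} is orthogonal to $\delta-\alpha$.
\end{proof}

Put $G_0=R$, and define $G_k$ by the exact sequence
\[
 0\to G_{k-1}\to G_{k-1}[\tau_k^{-1}]\to G_k\to0 .
\]
Then $G_k$ has a basis of monomials $\prod\tau_j^{a_j}$ with
$a_j\le-1$ for $j\le k$ and $a_j\ge0$ for $j>k$. The middle term has
an exhaustive increasing filtration whose subquotients are copies of
$R_k$. So Proposition~\ref{prop:loc}(2) gives
$\sT_{i+1}(L\otimes G_k)\cong\sT_i(L\otimes G_{k-1})$ for
$2\le k\le h$. With $U_i=\sT_{i+h}(L\otimes G_h)$, the sequence for
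$k=1$ yields a long exact sequence
\begin{equation}\label{eq:les}
 \cdots\to U_i\to\sT_i(\cF)\to\sT_i(L\otimes R_1)\to U_{i-1}\to\cdots,
\end{equation}
which preserves energy and degree.

\subsection{Betti numbers in the stable range}

For $w\in\cW$ put $e(w)=\ell(w)-2(\lambda_w,\rho)/(h+1)$.

\begin{Lemma}\label{lem:e}
We have $e(w)\ge-rh/6$, with equality if and only if
$\lambda_w\in-2\rho+(h+1)Q$.
\end{Lemma}

\begin{proof}
Write $\lambda_w+\rho=u\rho+(h+1)\beta$ with $u\in W_\fin$ and
$\beta\in Q$. Counting walls gives
\[
 \ell(w)=\sum_{\alpha>0}
 \Bigl\lfloor\frac{(\lambda_w+\rho,\alpha)}{h+1}\Bigr\rfloor
 =2(\beta,\rho)-\ell(u).
\]
Let $\Phi$ be the set of positive roots with $(u\rho,\alpha)>0$. It has
$s=rh/2-\ell(u)$ elements, and their sum is $\sigma=\rho+u\rho$. Using
$|\sigma|^2=2(\rho,\sigma)$ and the strange formula
$|\rho|^2=rh(h+1)/12$, we find
\[
 e(w)=-\frac{rh}6+s-\frac{|\sigma|^2}{h+1}.
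\]
By the Cauchy--Schwarz inequality,
\[
 |\sigma|^4=\Bigl(\sum_{\alpha\in\Phi}(\alpha,\sigma)\Bigr)^2
 \le s\sum_{\alpha>0}(\alpha,\sigma)^2=sh|\sigma|^2 .
\]
Hence $e(w)\ge-rh/6+s/(h+1)$. The value $-rh/6$ is attained exactly
when $s=0$, that is, when $u\rho=-\rho$.
\end{proof}

The space $\sC_{i+h}(L\otimes G_h)$ has a basis of elements
$g\otimes\prod\tau_j^{a_j}$, where $\ell(w)=i+h$ and
$g\colon V(\lambda_w)\to L$ has some energy $\nu\ge|\lambda_w|^2/2$.
Such an element has energy $n=\nu+\sum ja_j$ and degree
$n-p=d_w+\sum a_j$. We call $2p+i-2hn/(h+1)$ its \emph{excess}. The
differential lowers the excess by $1$. By \eqref{eq:d}, the excess is
\begin{equation}\label{eq:excess}
 e(w)+\frac{2\nu-|\lambda_w|^2}{h+1}
 +\sum_{j\le h}(-1-a_j)\frac{2(h+1-j)}{h+1}
 +\sum_{j>h}a_j\frac{2(j-h-1)}{h+1}.
\end{equation}
All terms after the first are nonnegative. So, by Lemma~\ref{lem:e},
$U_i$ vanishes in energy $n$ and degree $n-p$ whenever
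\begin{equation}\label{eq:range}
 2p+i<\frac{2h}{h+1}\,n-\frac{rh}6 .
\end{equation}
The same is then true of $U_{i-1}$. Therefore, in the range
\eqref{eq:range}, the middle map of \eqref{eq:les} is bijective.

The monomials in $R_1$ of energy $n$ and degree $n-p$ correspond to
the partitions of $p$. Theorem~\ref{thm:1} and
Proposition~\ref{prop:loc}(1) now show that $H^k(X_n)$ is pure in the
range of Theorem~\ref{thm:2}, and has the dimension of the degree $k$
part of $\QQ[c_1,c_2,\dots]$. They also show that, for $2p$ in this
range, the maps
\begin{equation}\label{eq:stab}
 H_{2p}(X_n)=\sT_0(\cF_n)_{n-p}\xrightarrow{\ \tau_1^s\ }
 \sT_0(\cF_{n+s})_{n+s-p}=H_{2p}(X_{n+s})\qquad(s\ge0)
\end{equation}
are bijective.

\subsection{Chern classes}

To finish the first assertion of Theorem~\ref{thm:2}, it remains to
prove injectivity. By Proposition~\ref{prop:fock}, $\tau_1$ maps
$H_{2p}(M_{n,\beta})$ to $H_{2p}(M_{n+1,\beta})$ and commutes with all
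$f_{i,b}$. Let $a\ge1$. By \eqref{eq:ch} and the Jacobi identity,
$[\ch_a(\cV_0),\tau_1]$ also commutes with all $f_{i,b}$. It lowers the
homological degree by $2a$, so it kills the vacuum. By
Lemma~\ref{lem:cyc} it is zero. Thus $\tau_1$ commutes with all Chern
classes of $\cV_0$.

Suppose that a polynomial $c$, of degree $2p$ in the stable range,
vanishes on $X_n$. For $\xi\in H_{2p}(M_{n,0})$ we get
$c\cap\tau_1^s\xi=\tau_1^s(c\cap\xi)=0$. By \eqref{eq:stab} and the
description of the edge map in \S\ref{subsec:proof}, the classes
$\pi_*\tau_1^s\xi$ span $H_{2p}(X_{n+s})$. So $c$ vanishes on $X_{n+s}$
for all $s\ge0$.

Now restrict $c$ to the subschemes supported at one smooth point. They
form the punctual Hilbert scheme of $\CC^2$, which is homotopy
equivalent to $\Hilb^{n+s}(\CC^2)$. Its cohomology is generated by the
tautological Chern classes \cite{ES2}, and for $n+s\ge2p$ its $2p$th
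Betti number is the number of partitions of $p$ \cite{ES1}. So there is
no relation in degree $2p$, and $c=0$.

\subsection{Sharpness}

Let $\beta\in Q$ be strictly dominant, and let $w\in\cW$ be the element
with $\lambda_w=(h+1)\beta-2\rho$. Let $g_w\colon V(\lambda_w)\to L$ be
the embedding of energy $|\lambda_w|^2/2$, which is unique up to a
scalar. Put
\[
 \eta=g_w\otimes(\tau_1\cdots\tau_h)^{-1}\in\sC_{\ell(w)}(L\otimes G_h).
\]
Its excess is $-rh/6$, the least possible value, so $\eta$ is a cycle.

Suppose that $\eta$ occurs in the boundary of a basis element attached
to $w'$ and $\prod\tau_j^{a_j}$. This basis element has excess
$1-rh/6$. The differential multiplies by monomials of degree
$c=d_{w'}-d_w>0$, so $\sum_{j\le h}(-1-a_j)=c$. Then \eqref{eq:excess}
and Lemma~\ref{lem:e} give
\begin{equation}\label{eq:c}
 0<d_{w'}-d_w\le(h+1)/2 .
\end{equation}
Moreover $\gamma=\lambda_{w'}-\lambda_w$ is a weight of the degree $c$
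part of $U(t\g[t])$. So the pair $(c,\gamma)$ lies in a finite set
independent of $\beta$. By \eqref{eq:d},
\[
 2(\lambda_w+\rho,\gamma)+|\gamma|^2=2(h+1)c,
\]
and in particular $\gamma\ne0$. This confines $\beta$ to finitely many
affine hyperplanes.

For the infinitely many $\beta$ outside these hyperplanes, $\eta$ is
nonzero in $U_i$, where $i=\ell(w)-h$. All but finitely many of them
have $i\ge1$, and then $U_i\cong\sT_i(\cF)$ by \eqref{eq:les}.
Theorem~\ref{thm:1} gives
\[
 \gr^W_{k-i}H^k(X_n)\ne0\qquad\text{for}\quad
 n=\frac{|\lambda_w|^2-h(h+1)}2,\quad k=\frac{2h}{h+1}\,n-\frac{rh}6 .
\]
A polynomial of degree $k$ in Chern classes is pulled back from a
Grassmannian, so these polynomials span a pure substructure of weight
$k$. This completes the proof of Theorem~\ref{thm:2}.\qed

\begin{Example}
Let $\Gamma=\{\pm1\}$, so that the stable range is $k<(4n-1)/3$. For
$\ell(w)=0,1,2,\dots$ we have $\lambda_w=j\alpha$ with
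$j=0,2,3,5,6,\dots$, and $d_w=j(j+1)/3$. Take $n=22$. The elements of
least excess are $g_w\otimes\tau_3^a/(\tau_1\tau_2)$ with
$(j,a)=(2,7)$ or $(5,0)$, and they have $i=-1$ and $i=1$ respectively.
The second is not a boundary, as $d_{w'}-d_w=14-10$ violates
\eqref{eq:c}. Hence $X_{22}$ has no odd cohomology below degree $29$,
and
\[
 H^{28}(X_{22})\cong\QQ(-14)^{\oplus135},\qquad
 H^{29}(X_{22})\cong\QQ(-14).
\]
The two groups have the same weight, so they partly cancel even in the
weight polynomial.
\end{Example}

\section{Rational smoothness}\label{sec:3}

We now prove Theorem~\ref{thm:3}. Put $X_n^\mu=\phi^{-1}(Y_\mu)$. By
\eqref{eq:fiber}, it consists of the $\fa$ for which $\mu$ is the
largest $\beta$ such that $M_{n,\beta}$ meets $\pi^{-1}(\fa)$. Under the
identification of $X_n$ with a quiver variety \cite{CGGS}, this is the
stratum of stable representations of dimension $n\delta-\mu$. It is
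nonempty for every $\mu\in\Qd$ with $|\mu|^2\le2n$
\cite[Prop.~2.30]{N2}, and is open in the connected variety
$M_{n,\mu}$.

By \eqref{eq:fiber}, each $M_{n,\beta}\to X_n$ is semismall onto its
image, and $\cH^{|\mu|^2}(\cP_X)$ is the constant sheaf with fiber
$V(\mu)^*$ on $X_n^\mu$. The decomposition theorem therefore gives the
$\g$-equivariant decomposition
\[
 \cP_X[2n]\cong\bigoplus_\mu V(\mu)^*\otimes\IC(X_n^\mu),
\]
as in \cite{N2}. Here and below we omit Tate twists. It follows that
\[
 \phi^*P^i\cong\bigoplus_{\ell(w)=i,\ |\lambda_w|^2\le2n}
 \IC(X_n^{\lambda_w})[2d_w-2n].
\]

Applying perverse cohomology to the pull-back of the triangles in
Proposition~\ref{prop:tower}, we get a spectral sequence of mixed
Hodge modules
\[
 E_1^{i,k}=\pH^k(\phi^*P^i)\Longrightarrow\pH^{i+k}(\QQ_{X_n}).
\]
The summand $w$ lies in perverse degree $k=2n-2d_w$. Every nonzero
component of $\partial$ changes $d_w$, so the first differential
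vanishes. The later ones vanish because $E_1^{i,k}$ is pure of weight
$k$. This proves the first assertion.

The second follows by looking at $w=s_0$. Off the closure of
$X_n^{2\theta}$ we have $\phi^*P^1=0$, and hence $\phi^*K^1=0$, because
$a^1$ is injective on stalks. So $\QQ_{X_n}[2n]\cong\IC(X_n)$ there,
which is equivalent to rational smoothness \cite[1.4]{BM}. On the
other hand, $\IC(X_n^{2\theta})$ is a composition factor of
$\pH^{2n-3}(\QQ_{X_n})$. So $\QQ_{X_n}[2n]$ is not perverse on any
neighborhood of a point of that closure. Finally, $|2\theta|^2=8$, so
the stratum $X_n^{2\theta}$ is present exactly when $n\ge4$.\qed

\end{document}
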